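\documentclass{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newcommand{\N}{\ensuremath{\mathbb{N}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\e}{\varepsilon}
\newcommand{\clo}{\overline}
\newcommand{\cc}{\mathfrak c}
\newcommand{\uu}{\mathfrak u}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A maximal connected Tychonoff topology on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected space is maximal connected if every strictly finer
topology on it is disconnected.
We prove in ZFC that the topology of the real line can be refined
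to a maximal connected Tychonoff topology.
We also obtain a connected dense submaximal subspace of a Tychonoff cube.
This answers a question of Arhangel'skii and Collins and shows that
an infinite connected Tychonoff space need not be resolvable.
The method is to attach spikes to the line $2^\cc$ times and to build a function
whose graph imitates them on every countable set of coordinates.
\end{abstract}

\maketitle

A connected space is {\bf maximal connected} iff
every strictly finer topology on it is disconnected.
A space is {\bf submaximal} iff all of its dense subsets are open,
and {\bf resolvable} iff it has two disjoint dense subsets.
Declaring a dense set open does not destroy connectedness,
so maximal connected spaces are submaximal.
A nonempty submaximal space is never resolvable.

Maximal connected spaces were studied by Thomas in 1968, \cite{Thomas}.
Infinite Hausdorff examples were found in 1978 by Simon, \cite{Simon},
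and by Guthrie, Stone and Wage, \cite{GSW}.
Further ones were given by Barto\v s in 2019, \cite{Bartos}.
These examples are not regular, and the search for a regular one
led to three weaker questions.
In 1995, Arhangel'skii and Collins asked for an infinite connected
submaximal space that is regular or Tychonoff, \cite{AC}.
In 1998, Shakhmatov, Tka\v cenko, Tkachuk, Watson and Wilson considered
the question whether an infinite connected Tychonoff space can fail to have
a strictly finer connected Tychonoff topology. They showed that such a space cannot be
first countable, locally separable or locally \v Cech-complete, \cite{STTWW}.
Finally, it has been asked whether every infinite connected regular space
is resolvable, see \cite{Pavlov} and \cite{Lipin}.
In 2005, Costantini proved this for locally connected spaces, \cite{Costantini}.
Dense submaximal subspaces of large products were constructed in
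\cite{JSS} and \cite{Lipin}, with no claim of connectedness.
To our knowledge, all of these questions have remained open.

We settle them with one example,
a maximal connected Tychonoff topology on the real line, Corollary \ref{main}.
The construction also gives a connected dense submaximal subspace
of a Tychonoff cube, Corollary \ref{cube}.
No axioms beyond ZFC are used.
(One cannot ask for normality in ZFC: under $V=L$ there is no infinite
connected normal submaximal space, \cite{ASTTW}.)

The plan has a parallel in the work of Banakh, Vovk and W\'ojcik
on connected metric spaces, \cite{BVW}.
They replace every point of a space by a hedgehog.
A clopen set cannot cut a spike, so it is a union of fibers and comes from the old space.
This leaves them free to arrange the spikes for another purpose
and to repeat the operation on its own output.
We repeat a similar operation $2^\cc$ times.
At each step the position of the new spikes is dictated
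by one subset of the line, which must not end up dense without being open.
The spikes cannot stay in the final space, since a submaximal space contains no arc.
We keep only the graph of a function that imitates them on countably many
coordinates at a time.
This is enough to push a clopen set down the spikes to the line.

Three ideas are borrowed.
Making a space submaximal by altering an independent family, one member at a time,
is the method of Juh\'asz, Soukup and Szentmikl\'ossy, \cite{JSS}.
Keeping a reserve of independent functions and discarding a few at each step
goes back to Kunen, \cite{Kunen}.
Narrowing the neighborhoods of each point to one ultrafilter on each side
follows the singular expansions of \cite{GSW}.

\subsection*{Submaximal spaces}
We need two standard facts about these spaces.

\begin{proposition}\label{submax}
Let $X$ be submaximal and let $S\subset X$.
\begin{enumerate}[(1)]
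\item If $\Int S=\emptyset$, then $S$ is closed.
\item The set $\Int S\cup\Int(X\setminus S)$ is dense.
\end{enumerate}
\end{proposition}
\begin{proof}
In (1) the complement of $S$ is dense, hence open.
For (2), suppose that a nonempty open set $O$ misses $\Int(X\setminus S)$.
Then $(S\cap O)\cup(X\setminus O)$ is dense, hence open.
Its trace on $O$ is a nonempty open subset of $S$.
\end{proof}

\section{Preliminaries: one ultrafilter on each side}

Here we reduce the problem to choosing ultrafilters on a submaximal graph.
By Lemma \ref{maximal}, complete regularity and maximality hold for every choice.
Lemma \ref{connected} says which choices give a connected space.

\subsection*{The product}
Let $\N=\{1,2,\ldots\}$, $I=[0,1]$, $\lambda=2^\cc$ and
$$P=\R\times\prod_{0<\eta<\lambda}I,$$
where the factor $\R$ has index $0$.
For $y\in\R$, let $(y,0)$ be the point with $0$-th coordinate $y$ and all other
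coordinates zero, and let
$$P_y^-=\{z\in P\colon z_0<y\},\qquad P_y^+=\{z\in P\colon z_0>y\}.$$
A {\em box} is a product of nonempty open subsets of the factors,
only finitely many of which are proper. The indices of the proper ones
form the {\em support} of the box.
A {\em $\xi$-box} is a box whose support is contained in the ordinal $\xi$.

For $0\in C\subset\lambda$, let $P_C$ be the product of the factors with indices in $C$.
A subset of $P$ is {\em determined by} $C$ iff it is the preimage of a subset of $P_C$.

A {\em regular pair} is a pair $(U,V)$ of sets each of which is
the complement of the closure of the other.
Then $U\cup V$ is dense, and its complement is $\clo U\cap\clo V$.
Both members of a regular pair in $P$ are determined by one countable set.
Indeed, $P$ is a product of separable spaces, so a maximal disjoint family
of boxes in $U$ is countable, \cite[2.3.18]{Eng}.
The union of their supports, together with $0$, determines $\clo U$,
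and hence $V$ and $U$.

\subsection*{Open ultrafilters}
An {\em open filter} is a nonempty family of nonempty open subsets of $P$,
closed under finite intersections and open supersets.
An {\em open ultrafilter} is a maximal open filter.
If $O_1,O_2$ are open and $O_1\cup O_2$ is dense,
then every open ultrafilter contains $O_1$ or $O_2$,
for otherwise it would have a member missing both.

For the rest of this section, assume that
\begin{enumerate}[$\bullet$]
\item $g\colon\R\to P$ satisfies $g(y)_0=y$, and $g(\R)$
is a dense submaximal subspace of $P$,
\item for all $y\in\R$ and $\e\in\{-,+\}$, $\U_y^\e$ is an open ultrafilter
containing $P_y^\e$ and every open neighborhood of $g(y)$.
\end{enumerate}
Let $\T_0$ be the topology on $\R$ that makes $g$ an embedding.
It is Tychonoff, submaximal and finer than the euclidean topology.
Let $\T$ consist of all $S\subset\R$ such that
$$(\forall y\in S)(\forall\e)(\exists O\in\U_y^\e)\big(g^{-1}(O)\subset S\big).$$
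This is a topology containing $\T_0$. The sets
$\{y\}\cup g^{-1}(O)$ with $O\in\U_y^-\cap\U_y^+$
belong to $\T$ and form a base at $y$.

\begin{lemma}\label{maximal}
The topology $\T$ is Tychonoff, and every strictly finer topology is disconnected.
\end{lemma}
\begin{proof}
Interiors and boundaries in this proof refer to $\T_0$.

Let $N=\{y\}\cup W$, with $W=g^{-1}(O)$, be a basic neighborhood of $y$.
The set $\partial W\setminus\{y\}$ has empty interior, so it is $\T_0$-closed
by Proposition \ref{submax}.
Take a $\T_0$-continuous $\varphi\colon\R\to I$ that vanishes on this set
and has $\varphi(y)=1$.
Let $\psi=\varphi$ on $N$ and $\psi=0$ elsewhere.
Then $\psi$ is $\T_0$-continuous at every point other than $y$;
on $\partial W\setminus\{y\}$ this follows from $0\le\psi\le\varphi$.
It is $\T$-continuous at $y$ because it agrees with $\varphi$ on $N$.
So $\T$ is Tychonoff.

Now let $S\notin\T$ be open in a topology $\T'\supset\T$.
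There are $y\in S$ and a sign, say $-$, such that $S$ contains no $g^{-1}(O)$
with $O\in\U_y^-$. Choose open sets $O_1,O_2\subset P$ with
$$g^{-1}(O_1)=\Int S,\qquad g^{-1}(O_2)=\Int(\R\setminus S).$$
Their union is dense by Proposition \ref{submax}.
Since $O_1\notin\U_y^-$, we have $O_2\in\U_y^-$.
Thus $N=\{y\}\cup g^{-1}(O_2\cup P_y^+)$ belongs to $\T$, and
$y\in S\cap N\subset[y,\infty)$.
It follows that $[y,\infty)$ is clopen in $\T'$.
\end{proof}

\begin{lemma}\label{connected}
Suppose that for every regular pair $(U,V)$ of nonempty subsets of $P$
there is a $y\in\R$ such that $U$ belongs to one of $\U_y^-,\U_y^+$
and $V$ belongs to the other. Then $\T$ is connected.
\end{lemma}
\begin{proof}
Let $S$ be clopen in $\T$. Choose an open $O_1\subset P$ such that
$g^{-1}(O_1)$ is the $\T_0$-interior of $S$. Let
$U=\Int\clo{O_1}$ and $V=P\setminus\clo{O_1}$. This is a regular pair.
Since $g(\R)$ is dense, for every open $O\subset P$ we have
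$$g^{-1}(O)\subset S\implies O\subset U,\qquad
g^{-1}(O)\cap S=\emptyset\implies O\subset V.$$
Hence both ultrafilters at $y$ contain $U$ if $y\in S$, and both contain $V$
if $y\notin S$. By the hypothesis, $U$ or $V$ is empty.
So $S=\emptyset$ or $S=\R$.
\end{proof}

\section{Preliminaries: jets}

Lemma \ref{connected} makes $2^\cc$ demands on only $\cc$ points.
To meet them we describe the ultrafilters coordinate by coordinate,
by trees of iterated limits.
Only finitely many levels of a tree will be prescribed at a time,
so that the next level remains available for Lemma \ref{splitting}.

\subsection*{Jets}
Fix a free ultrafilter $\uu$ on $\N$.
Let $\uu^0$ be the ultrafilter on $\N^0=\{\emptyset\}$, and define the ultrafilter
$\uu^{k+1}$ on $\N^{k+1}$ by
$$S\in\uu^{k+1}\iff\big\{s\in\N^k\colon\{n\colon s^\frown n\in S\}\in\uu\big\}\in\uu^k.$$
Let $0\le k\le\infty$. A {\em $k$-jet}, or a jet of {\em depth} $k$, in a Hausdorff space $Z$
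is a pair $j=(j^-,j^+)$ of $Z$-valued functions, called its {\em sides},
defined on the finite sequences in $\N$ of length at most $k$, such that
$j^-(\emptyset)=j^+(\emptyset)$ and
$$j^\e(s)=\lim_{n\to\uu}j^\e(s^\frown n)$$
whenever $s$ has length less than $k$.
The common value at $\emptyset$ is the {\em root} of $j$.
A $0$-jet is identified with its root.

A jet in $\R$ is {\em oriented at} $y$ iff its root is $y$ and
$j^-(s)<y<j^+(s)$ for all $s\ne\emptyset$.
A jet $j$ in $P$ or $P_C$ is a family of coordinate jets $j_\eta$.
It is a jet {\em over} $y$ iff $j_0$ is oriented at $y$.
For $\xi>0$ and a jet $h$ in $I$ of the same depth,
$j[\xi,h]$ denotes the result of replacing $j_\xi$ by $h$.

A jet of finite depth $k$ has a {\em standard extension} to every greater depth,
given by $j^\e(s^\frown t)=j^\e(s)$ for $s\in\N^k$.
There is one exception: on the $0$-th coordinate of a $0$-jet over $y$ we first put
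$j_0^\pm(n)=y\pm1/n$, so that the extension is again over $y$.

\subsection*{Pure and split jets}
The side $j^\e$ of a jet of finite depth $k$ {\em enters} an open set $O$ iff
$$\{s\in\N^k\colon j^\e(s)\in O\}\in\uu^k.$$
Since $O$ is open, the same side of every extension of finite depth then enters $O$ too.
A side of an $\infty$-jet enters $O$ iff one of its finite restrictions does.
For a jet in $P$, the open sets entered by a given side form an open filter,
which contains all open neighborhoods of the root.

Given a regular pair $(U,V)$, a jet is
\begin{enumerate}[$\bullet$]
\item {\em pure} iff both sides enter $U$ or both enter $V$;
that set is then its {\em color},
\item {\em split} iff one side enters $U$ and the other enters $V$.
\end{enumerate}
Extensions of a pure jet are pure, with the same color,
and extensions of a split jet are split.
If the pair is determined by $C$, these notions depend only
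on the projection of the jet to $P_C$.

In the next two lemmas $C$ is countable and $(U,V)$ is a regular pair
in the metrizable space $P_C$.

\begin{lemma}\label{splitting}
If a jet over $y$ of finite depth $k$ is not pure,
then it extends to a split $(k+1)$-jet over $y$.
\end{lemma}
\begin{proof}
Let $j$ be the jet and let $F=\clo U\cap\clo V$.

Suppose that $k\ge1$. A side $j^\e$ that enters neither $U$ nor $V$
has $j^\e(s)\in F$ for a set of $s$ belonging to $\uu^k$.
For each such $s$ we can choose points $j^\e(s^\frown n)\in U$ converging to $j^\e(s)$,
with $0$-th coordinates on the same side of $y$ as that of $j^\e(s)$.
For other $s$ we use the standard extension.
The extended side enters $U$. In the same way it can be made to enter $V$.
Since $j$ is not pure, either it is already split or it has such a side.
In both cases we obtain a split extension.

Suppose that $k=0$, so that $j$ is a point of $F$.
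Call a set $W\in\{U,V\}$ and a sign $\e$ adjacent iff $j$ is a limit of points of $W$
whose $0$-th coordinates lie strictly on the side $\e$ of $y$.
Each set is adjacent to some sign, because $\{z\colon z_0=y\}$ is nowhere dense.
Each sign is adjacent to some set, because $U\cup V$ is dense.
Hence $U$ is adjacent to one sign and $V$ to the other.
Two sequences witnessing this form a split $1$-jet over $y$.
\end{proof}

The following lemma is our substitute for the fact that a clopen set cannot cut a spike.

\begin{lemma}\label{spike}
Let $j$ be a jet of finite depth $k$ and let $0<\xi\in C$.
If $j[\xi,h]$ is pure for every $k$-jet $h$ in $I$, then all these jets
have the color of $j$.
\end{lemma}
\begin{proof}
If $k=0$, they form a segment in $U\cup V$ through $j$. So let $k\ge1$.
For $r\in I$, let $c(r)$ be the color of $j[\xi,r]$, where $r$ stands for the constant jet.

If $h$ has root $r$, then $h'=(h^-,r)$ is a $k$-jet as well.
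The pure jet $j[\xi,h']$ shares one side with $j[\xi,h]$
and the other with $j[\xi,r]$. So $j[\xi,h]$ has color $c(r)$.
As $j=j[\xi,j_\xi]$ and $I$ is connected, it remains to show that both
fibers of $c$ are closed.

Let $r_n\to r$ and, say, $c(r_n)=U$ for all $n$. The sets
$$T_n=\big\{s\in\N^k\colon s_1\ge n\ \text{ and }\
j[\xi,r_m]^-(s)\in U\text{ for all }m\le n\big\}$$
belong to $\uu^k$, decrease, and have empty intersection.
Put $h^-(s)=r_n$ on $T_n\setminus T_{n+1}$ and $h^-(s)=r$ on $\N^k\setminus T_1$.
Extend $h^-$ to shorter sequences by taking limits along $\uu$.
Then $h^-(\emptyset)$ is the limit of $h^-$ along $\uu^k$, which is $r$.
So $h=(h^-,r)$ is a $k$-jet with root $r$.
The side $j[\xi,h]^-$ maps $T_1$ into $U$, whence $c(r)=U$.
\end{proof}

\section{Preliminaries: independent functions}

Call a subset of $\R$ {\em large} iff it has cardinality $\cc$, and {\em small} otherwise.
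The words {\em almost all} allow a small set of exceptions.
Let $\J$ be the set of all $\infty$-jets in $\R$.
It has cardinality $\cc$ and includes the $\infty$-jets in $I$.

We need a family of only $\cc$ functions that is closed under
the choices made in Section \ref{final}.
As $\cc^{\aleph_0}=\cc$, we can fix an elementary submodel $M$ of $H(\theta)$,
for a sufficiently large regular $\theta$, such that $|M|=\cc$, $\uu\in M$,
and every countable sequence of members of $M$ belongs to $M$.
Then $M$ contains all open subsets of $\R$ and of $\R\times I^\N$.
Restricting a function in $M$ to a set in $M$, or replacing its values
by their standard extensions, gives a function in $M$.

The next lemma is a variant of the classical construction
of independent functions, see \cite{EK}.

\begin{lemma}\label{reserve}
There are functions $f_\alpha\colon\R\to\J$, $\alpha<\lambda$, with the following property.
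If $B\in M$ is a large subset of $\R$, $E\subset\lambda$ is countable, and
$v_\alpha\colon B\to\J$ belongs to $M$ for each $\alpha\in E$, then the set
$$\{y\in B\colon f_\alpha(y)=v_\alpha(y)\text{ for all }\alpha\in E\}$$
is large.
\end{lemma}
\begin{proof}
We may index the functions by subsets $\alpha$ of $\R$.
Consider all tuples $t=(B,(w_n),Z,(Z_n),r)$, where $B\in M$ is large,
$(w_n)$ is a finite or infinite sequence of functions $B\to\J$ belonging to $M$,
$Z\subset\R$ is countable, $(Z_n)$ is an equally long sequence of distinct subsets of $Z$,
and $r\in\R$.
There are $\cc$ such tuples, so by recursion we can assign to them
distinct points $y_t$, each lying in the set $B$ of its tuple.
Put $$f_\alpha(y_t)=w_n(y_t)\quad\text{if }\alpha\cap Z=Z_n,$$
and define all remaining values arbitrarily.

Given $B$, $E$ and $(v_\alpha)$, list $E$ without repetitions as $(\alpha_n)$.
Choose a countable $Z$ on which the sets $\alpha_n$ have distinct traces $Z_n$,
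and let $w_n=v_{\alpha_n}$. As $r$ varies, we obtain $\cc$ points $y_t$
in the required set.
\end{proof}

\section{A submaximal graph that imitates spikes}

\subsection*{Strands}
A {\em strand} of depth $k<\infty$ is a function $\sigma$,
defined on a large subset of $\R$, such that $\sigma(y)$ is a $k$-jet in $P$ over $y$
and each coordinate function $\sigma_\eta\colon y\mapsto\sigma(y)_\eta$ belongs to $M$.
Its {\em track} is the set of roots of the jets $\sigma(y)$.
A {\em flat} strand is a strand $y\mapsto(y,0)$ of depth $0$
defined on a nonempty euclidean open set.

A strand $\rho$ {\em refines} $\sigma$ iff $\dom\rho\subset\dom\sigma$
and $\rho(y)$ extends $\sigma(y)$ for all $y\in\dom\rho$, equal depths being allowed.
The track of $\rho$ is then a part of the track of $\sigma$.

\subsection*{Spikes}
Let $\sigma$ be a strand of depth $k$ and let $0<\xi<\lambda$.
If $h\in M$ maps $\dom\sigma$ into the set of $k$-jets in $I$, then
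$$\sigma[\xi,h]\colon y\mapsto\sigma(y)[\xi,h(y)]$$
is a strand. Let $Sp_\xi(\sigma)$ be the family of all these strands.
It has at most $\cc$ members and contains $\sigma$.
Their tracks fill the unit segments in the $\xi$-th direction
through the points of the track of $\sigma$. These segments are our spikes.

\begin{theorem}\label{machine}
There are $\infty$-jets $G(y)$ over $y$, with roots $g(y)\in P$, for $y\in\R$,
and there is a family of strands $\K=\bigcup_{1\le\xi<\lambda}\K_\xi$, such that
\begin{enumerate}[(1)]
\item $\K_1$ is the family of flat strands,
$\K_\xi=\bigcup_{1\le\zeta<\xi}\K_\zeta$ for limit $\xi$, and
$$\K_{\xi+1}=\K_\xi\cup\bigcup\{Sp_\xi(\sigma)\colon\sigma\in\LL_\xi\},$$
where each strand in $\LL_\xi$ refines a member of $\K_\xi$,
\item every box contains the track of a member of $\K$,
\item if $\rho$ refines a member of $\K$ and $C\subset\lambda$ is countable,
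then there is a $y\in\dom\rho$ such that $G(y)_\eta$ extends $\rho(y)_\eta$
for all $\eta\in C$,
\item $g(\R)$ is a dense submaximal subspace of $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let the functions $f_\alpha$ be as in Lemma \ref{reserve}.
List all pairs $(A,a)$ with $a\in A\subset\R$ as $(A_\xi,a_\xi)$, $1\le\xi<\lambda$.
We define the coordinate functions $G_\eta\colon\R\to\J$ one at a time,
writing $g_\eta(y)$ for the root of $G_\eta(y)$.
Along with them we define decreasing sets $\Lambda_\xi\subset\lambda$
of indices still in reserve.

\smallskip\noindent{\em Tests.}
Suppose that $G_\eta$ is known for $\eta<\xi$, and let $\Lambda\subset\lambda$.
A {\em test} for a strand $\sigma$ at $(\xi,\Lambda)$ is a triple $(\rho,C,v)$,
where $\rho$ refines $\sigma$, $C\subset\xi$ is countable, and
$v=(v_\alpha)_{\alpha\in E}$ is a family of functions $\dom\rho\to\J$ belonging to $M$,
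indexed by a countable set $E\subset\Lambda$.
A point $y\in\dom\rho$ {\em passes} the test iff
$$G_\eta(y)\text{ extends }\rho_\eta(y)\text{ for all }\eta\in C,\qquad
f_\alpha(y)=v_\alpha(y)\text{ for all }\alpha\in E.$$
A set $A\subset\R$ {\em follows} $\sigma$ at $(\xi,\Lambda)$ iff every such test
is passed by a large set of points of $A$.
This remains true when $\Lambda$ is made smaller or $A$ is made bigger.
Below, $\widehat\rho_\eta(y)$ is the standard extension of $\rho_\eta(y)$ to infinite depth.

We maintain the following conditions for $1\le\xi\le\lambda$, with $\K_\lambda=\K$.
\begin{enumerate}[(a)]
\item The tracks of members of $\K_\xi$ vanish on all coordinates $\eta\ge\xi$.
\item Every $\xi$-box contains the track of a member of $\K_\xi$.
\item $|\K_\xi|+|\lambda\setminus\Lambda_\xi|\le|\xi|+\cc$.
\item $\R$ follows every member of $\K_\xi$ at $(\xi,\Lambda_\xi)$.
\end{enumerate}

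\smallskip\noindent{\em The first step.}
Let $G_0(y)=f_0(y)$ if this jet is oriented at $y$, and let $G_0(y)$ be any
$\infty$-jet oriented at $y$ otherwise. Let $\Lambda_1=\lambda\setminus\{0\}$.
Conditions (a)--(c) are clear.
For (d), given a test $(\rho,C,v)$, apply Lemma \ref{reserve} to $v$
together with $v_0=\widehat\rho_0$.

\smallskip\noindent{\em Where to put the spikes.}
Let $1\le\xi<\lambda$ and assume (a)--(d) for $\xi$.
We choose a set $D_\xi\subset\R$, a set $\Lambda'\subset\Lambda_\xi$
with $|\Lambda_\xi\setminus\Lambda'|\le|\xi|+\cc$,
and a family $\LL_\xi$ of at most $|\K_\xi|$ refinements of members of $\K_\xi$,
such that
\begin{enumerate}[(i)]
\item $D_\xi$ follows every member of $\LL_\xi$ at $(\xi,\Lambda')$,
\item every $\xi$-box contains the track of a member of $\LL_\xi$.
\end{enumerate}
Let $\mathcal A$ consist of the members of $\K_\xi$ that $A_\xi$ follows
at $(\xi,\Lambda_\xi)$.

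{\em Case 1: every $\xi$-box contains the track of a member of $\mathcal A$.}
Let $D_\xi=A_\xi$, $\Lambda'=\Lambda_\xi$ and $\LL_\xi=\mathcal A$.

{\em Case 2: some $\xi$-box $O$ contains no such track.}
The set $g^{-1}(O)$ is already defined, because it depends only on
coordinates below $\xi$. Let
$$D_\xi=\R\setminus\big(A_\xi\cap g^{-1}(O)\big).$$
For each $\sigma\in\K_\xi$ with track in $O$, choose a test
$(\rho^\sigma,C^\sigma,v^\sigma)$ for $\sigma$ at $(\xi,\Lambda_\xi)$
that is passed by only a small set of points of $A_\xi$.
Obtain $\Lambda'$ by removing from $\Lambda_\xi$ the indices of all the families $v^\sigma$.
Let $\LL_\xi$ consist of the strands $\rho^\sigma$ and of those members of $\K_\xi$
whose tracks miss $O$. The bounds on cardinality follow from (c).

To check (i), let $(\rho,C,v)$ be a test for $\rho^\sigma$ at $(\xi,\Lambda')$.
Add $C^\sigma$ to $C$, and add to $v$ the functions of $v^\sigma$ restricted to $\dom\rho$.
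No index occurs twice, so this is a test for $\sigma$ at $(\xi,\Lambda_\xi)$.
By (d), a large set of points passes it.
These points pass both $(\rho,C,v)$ and $(\rho^\sigma,C^\sigma,v^\sigma)$.
Hence almost all of them lie outside $A_\xi$, and so in $D_\xi$.
If instead we are given a test for a member of $\K_\xi$ whose track misses $O$,
we add the support of $O$ to $C$.
The large set of points passing the enlarged test misses $g^{-1}(O)$,
so it lies in $D_\xi$.

To check (ii), let $O'$ be a $\xi$-box. Apply (b) to $O'$ if $O'\cap O=\emptyset$,
and to the $\xi$-box $O'\cap O$ otherwise.

\smallskip\noindent{\em The new coordinate.}
The set $\Lambda'$ is nonempty because $|\xi|+\cc<\lambda$.
Pick $\alpha_\xi\in\Lambda'$ and let $\Lambda_{\xi+1}=\Lambda'\setminus\{\alpha_\xi\}$.
Put $G_\xi(y)=f_{\alpha_\xi}(y)$ if this is a jet in $I$
and either $y\in D_\xi$ or the root of this jet is $0$.
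Otherwise let $G_\xi(y)$ be the constant jet $0$.
In Case 1 we make one exception: $G_\xi(a_\xi)$ is the constant jet $1$.
In both cases,
\begin{equation}\label{support}
g_\xi(y)>0\implies y\in D_\xi.\tag{$*$}
\end{equation}
Define $\K_{\xi+1}$ by the formula in (1).
At limit ordinals take the union of the families $\K_\zeta$
and the intersection of the sets $\Lambda_\zeta$.

\smallskip\noindent{\em The conditions are preserved.}
This is clear for (a) and (c).
Condition (b) for $\xi+1$ follows from (ii), using strands $\sigma[\xi,h]$ with constant $h$.
At limit ordinals it holds because supports are finite.

We check (d) first for a new strand $\sigma[\xi,h]$ with $\sigma\in\LL_\xi$.
Let $(\rho,C,v)$ be a test for it at $(\xi+1,\Lambda_{\xi+1})$.
Obtain $\rho'$ from $\rho$ by replacing each $\rho_\xi(y)$ with the standard extension
of $\sigma_\xi(y)$ to the depth of $\rho$. Then $\rho'$ refines $\sigma$.
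Obtain $v'$ from $v$ by adding $v_{\alpha_\xi}=\widehat\rho_\xi$.
Then $(\rho',C\setminus\{\xi\},v')$ is a test for $\sigma$ at $(\xi,\Lambda')$.
By (i), it is passed by a large set of points of $D_\xi$.
Each such point $y\ne a_\xi$ has $G_\xi(y)=\widehat\rho_\xi(y)$,
so it passes $(\rho,C,v)$.

It remains to check (d) for an old strand, that is, for $\sigma\in\K_\zeta$
at a stage $\xi$ with $\zeta<\xi\le\lambda$. This covers the limit stages.
Let $(\rho,C,v)$ be a test for $\sigma$ at $(\xi,\Lambda_\xi)$.
The indices $\alpha_\eta$, $\eta\in C\setminus\zeta$, are distinct and
lie in $\Lambda_\zeta\setminus\Lambda_\xi$.
Obtain $v'$ from $v$ by adding $v_{\alpha_\eta}=\widehat\rho_\eta$ for all these $\eta$.
Then $(\rho,C\cap\zeta,v')$ is a test for $\sigma$ at $(\zeta,\Lambda_\zeta)$,
so a large set of points passes it.
Let $y$ be such a point, different from the countably many $a_\eta$
with $\eta\in C\setminus\zeta$.
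For these $\eta$, condition (a) shows that $f_{\alpha_\eta}(y)=\widehat\rho_\eta(y)$
is a jet in $I$ with root $0$. Hence $G_\eta(y)=\widehat\rho_\eta(y)$,
whether or not $y\in D_\eta$. So $y$ passes $(\rho,C,v)$.

\smallskip\noindent{\em Conclusion.}
Let $G(y)=(G_\eta(y))_{\eta<\lambda}$.
Then (1) holds by construction, while (2) and (3) follow from (b) and (d) for $\xi=\lambda$.
By (2) and (3), $g(\R)$ meets every box, so it is dense.

Finally, let $g(A)$ be dense in $g(\R)$ and let $a\in A$. Take $\xi$ with
$(A,a)=(A_\xi,a_\xi)$. If Case 2 occurred at $\xi$, then by \eqref{support}
the box $\{z\in O\colon z_\xi>0\}$ would miss $g(A)$, which is impossible.
So Case 1 occurred, and
$$a\in\{y\in\R\colon g_\xi(y)>0\}\subset A.$$
Thus $g(A)$ is open in $g(\R)$.
\end{proof}

\section{A maximal connected Tychonoff space}\label{final}

We now push a separation down the spikes of Theorem \ref{machine}.

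\begin{theorem}\label{crossing}
For every regular pair $(U,V)$ of nonempty subsets of $P$
there is a $y\in\R$ such that the jet $G(y)$ is split.
\end{theorem}
\begin{proof}
Suppose that no $G(y)$ is split.
Let $C\ni0$ be a countably infinite set determining $U$ and $V$.
Enumerating $C$, identify $P_C$ with $\R\times I^\N$.
The projections of $U$ and $V$ to $P_C$ form a regular pair belonging to $M$.
The projection of any strand also belongs to $M$, since it is given by
a sequence of members of $M$. The same is true after adding an index to $C$.

\smallskip\noindent
{\em Claim 1. If $\sigma\in\K$, then $\sigma(y)$ is pure for almost all $y\in\dom\sigma$.}

Let $k$ be the depth of $\sigma$.
The set $B$ of those $y$ for which $\sigma(y)$ is not pure belongs to $M$.
By Lemma \ref{splitting} and elementarity, $M$ contains a function assigning to each
$y\in B$ a split $(k+1)$-jet in $P_C$ over $y$ that extends the projection of $\sigma(y)$.
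On the coordinates outside $C$ use the standard extension of $\sigma(y)$.
If $B$ is large, this gives a strand $\rho$ refining $\sigma$, all of whose values are split.
By Theorem \ref{machine}(3), some $G(y)$ is split, a contradiction.

\smallskip\noindent
{\em Claim 2. If $\sigma\in\K$, then for almost all $y\in\dom\sigma$ the jets
$\sigma(y)$ and $(y,0)$ are pure and have the same color.}

We use induction along Theorem \ref{machine}(1).
For flat strands this is Claim 1, and limit stages add no strands.
Assume the claim for $\K_\xi$, and let $\sigma\in\LL_\xi$ have depth $k$.
The claim holds for $\sigma$, because $\sigma$ refines a member of $\K_\xi$
and extensions preserve color.

We may assume that $\xi\in C$.
By elementarity, $M$ contains a function $h$ from $\dom\sigma$ to the $k$-jets in $I$
such that $\sigma(y)[\xi,h(y)]$ is not pure whenever there is any $k$-jet $j$ in $I$
for which $\sigma(y)[\xi,j]$ is not pure.
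Apply Claim 1 to the strand $\sigma[\xi,h]\in\K$.
It shows that, for almost all $y$, every jet $\sigma(y)[\xi,j]$ is pure.
By Lemma \ref{spike}, for such $y$ they all have the color of $\sigma(y)$.
So the claim holds for every member of $Sp_\xi(\sigma)$.

\smallskip
Now consider the disjoint euclidean open sets
$$U_0=\{y\colon(y,0)\in U\},\qquad V_0=\{y\colon(y,0)\in V\},$$
and let $\pi\colon P\to\R$ be the projection.
By Theorem \ref{machine}(2), any box $O\subset U$ contains the track of some $\sigma\in\K$.
All values of $\sigma$ have color $U$, so $\pi(O)$ meets $U_0$ by Claim 2.
Since this holds for every box in $U$, the open set $\pi(U)$ is contained in $\clo{U_0}$,
and hence in $\Int\clo{U_0}$.
Likewise $\pi(V)\subset\Int\clo{V_0}$.
Thus $\pi(U)$ and $\pi(V)$ are disjoint.
As $U$ is the largest open set missing $V$, and vice versa, it follows that
$U=\pi^{-1}(\pi(U))$ and $V=\pi^{-1}(\pi(V))$. In other words,
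$$U=\pi^{-1}(U_0),\qquad V=\pi^{-1}(V_0).$$

So $(U_0,V_0)$ is a regular pair of nonempty subsets of the euclidean line.
The closed set $F_0=\R\setminus(U_0\cup V_0)$ is nonempty, since the line is connected.
It is small, by Claim 1 for the flat strand on $\R$.
Therefore it is not perfect, and it has an isolated point $y$.
For some $\delta>0$, each of the intervals $(y-\delta,y)$ and $(y,y+\delta)$
lies in $U_0$ or in $V_0$.
Since $y\in\clo{U_0}\cap\clo{V_0}$, one lies in $U_0$ and the other in $V_0$.
But $G(y)$ is a jet over $y$, so it is split. This contradiction ends the proof.
\end{proof}

\begin{corollary}\label{main}
There is a maximal connected Tychonoff topology on the real line
that is finer than the euclidean topology.
\end{corollary}
\begin{proof}
Take $G$ and $g$ from Theorem \ref{machine}.
The open sets entered by the side $G(y)^\e$ form an open filter containing
$P_y^\e$ and all open neighborhoods of $g(y)$.
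Extend it to an open ultrafilter $\U_y^\e$.
The resulting topology $\T$ is connected by Theorem \ref{crossing}
and Lemma \ref{connected}. It is Tychonoff and maximal connected by Lemma \ref{maximal}.
\end{proof}

\begin{corollary}\label{cube}
The Tychonoff cube of weight $2^\cc$ has a connected dense submaximal subspace
of cardinality $\cc$. In particular, there is an infinite connected
Tychonoff space that is not resolvable.
\end{corollary}
\begin{proof}
The dense submaximal subspace $g(\R)$ of $P$ is connected, because $\T_0\subset\T$.
Identifying $\R$ with $(0,1)$ embeds $P$ densely in $I^\lambda$.
\end{proof}

\section{Appendix: connected spaces of prescribed finite resolvability}

A space is {\em $n$-resolvable} iff it can be partitioned into $n$ dense subsets.
Superimposing copies of our graph shows that connectedness puts no restriction
on the finite degree of resolvability of a Tychonoff space.

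\begin{theorem}
For every $n\in\N$ there is an infinite connected Tychonoff space
that is $n$-resolvable but not $(n+1)$-resolvable.
\end{theorem}
\begin{proof}
Let $\Gamma=g(\R)$. For any $S\subset P$ with $|S|\le\cc$,
some homeomorphism of $P$ moves $\Gamma$ off $S$.
Indeed, assign distinct indices $\eta>0$ to the pairs $(z,w)\in\Gamma\times S$.
On the coordinate assigned to $(z,w)$ apply a homeomorphism of $I$
that does not send $z_\eta$ to $w_\eta$; one of $t$, $1-t$, $t^2$ will do.

Thus $P$ contains disjoint dense copies $\Gamma_1,\ldots,\Gamma_n$ of $\Gamma$.
Their union $X$ is $n$-resolvable, and it is connected because $\Gamma_1$ is dense in it.
Let $X$ be partitioned into $n+1$ sets.
Applying Proposition \ref{submax}(2) finitely many times,
we find a nonempty open $O\subset P$ such that each $O\cap\Gamma_i$
is contained in a single piece of the partition.
Some piece then misses $O$, so it is not dense.
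\end{proof}

\subsection*{Further developments}
The order of the line is used in an essential way: it is what makes
the loss of a single ultrafilter disconnect the space.
We do not know whether every connected separable metrizable space
has a finer maximal connected Tychonoff topology.
We also do not know whether an infinite normal maximal connected space
exists in some model of ZFC.

Apart from textbook facts of topology and set theory,
the proofs above do not depend on the papers cited.

\end{document}
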